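# Making a tournament k-strong: logarithmically many inversions, and Bang-Jensen's conjecture asymptotically

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every tournament on at least $2k+1$ vertices can be made $k$-strong by $O(\log k)$ inversions. The previous bound was linear in $k$, and the logarithm is best possible. We also prove that two inversions suffice once there are $2k+C\sqrt k$ vertices. Neither the number two nor the order $\sqrt k$ can be improved. These results answer questions of Duron, Havet, Hörsch and Rambaud. Finally, we prove that $\binom{k+1}{2}+O(k\log k)$ arc reversals always suffice, which confirms a 1994 conjecture of Bang-Jensen asymptotically.

## 1. Introduction

A digraph is *$k$-strong* if it has more than $k$ vertices and stays strongly connected when fewer than $k$ vertices are deleted. It is *$k$-arc-strong* if it stays strongly connected when fewer than $k$ arcs are deleted. The first property implies the second, and a tournament with either has at least $2k+1$ vertices. To *invert* a vertex set is to reverse all arcs inside it. We write $\log$ for $\log_2$.

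We use the notation of Duron, Havet, Hörsch and Rambaud [5]. For $n\ge 2k+1$, let $m_k(n)$ be the least $t$ such that every $n$-vertex tournament can be made $k$-strong by at most $t$ inversions. Let $M_k=\max_n m_k(n)$. Let $N_k(t)$ be the least $N\ge 2k+1$ such that $m_k(n)\le t$ for all $n\ge N$. Define $m'_k$, $M'_k$ and $N'_k$ in the same way for "$k$-arc-strong".

### Previous results

To our knowledge, the best bounds are those of [5]. For large $k$,
$$\tfrac12\log(2k+1)\le M'_k\le M_k\le 2k,\qquad M'_k\le \tfrac43k+o(k).$$
That paper also proves $5k-2\le N_k(1)\le 19k-2$ and $N_k(3)\le 11k-2$. It further shows that, for some function $f$, we have $m_k(n)\le f(\varepsilon)$ whenever $n\ge 2k+1+\varepsilon k$. Its authors ask:

- Are $M_k$ and $M'_k$ sublinear?
- Is there one number $t$ of inversions that suffices on $(2+\varepsilon)k$ vertices, for every $\varepsilon>0$ and all large $k$?
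- What are $N_k(t)$ and $N'_k(t)$?

These questions were motivated by an older one about reversing single arcs. Bang-Jensen conjectured in 1994 that every tournament on $n\ge 2k+1$ vertices can be made $k$-strong by reversing at most $\binom{k+1}2$ arcs (see [1, 5]). Transitive tournaments need this many. Bang-Jensen and Yeo [3] proved the $k$-arc-strong version. Bang-Jensen, Johansen and Yeo [2] proved the conjecture for $n\ge 3k-1$. The general bound recorded in [1, 5] is $\frac14(4k-2)(4k-3)$. Combining [2] with the trivial bound $\frac12\binom n2$ gives about $\frac94k^2$.

### New results

Below, $C$ denotes a suitable absolute constant.

**Theorem 1.** *Every tournament on at least $2k+1$ vertices can be made $k$-strong by at most $C\log(k+1)$ inversions. Hence $M_k=\Theta(\log k)$ and $M'_k=\Theta(\log k)$.*

In particular, every tournament of odd order $n$ can be made regular by $O(\log n)$ inversions.

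**Theorem 2.** *Every tournament on at least $2k+C\sqrt k$ vertices can be made $k$-strong by two inversions, of a set and of its complement. For every fixed $t\ge2$,*
$$N_k(t)=2k+\Theta(\sqrt k)\qquad\text{and}\qquad N'_k(t)=2k+\Theta(\sqrt k).$$

One inversion does not suffice, since $N_k(1)\ge 5k-2$.

**Theorem 3.** *Every tournament on at least $2k+1$ vertices can be made $k$-strong by reversing at most $\binom{k+1}{2}+Ck\log(k+1)$ arcs.*

Thus the worst-case number of reversals is $(\frac12+o(1))k^2$, as conjectured. We do not prove the exact conjecture.

The lower bounds in Theorems 1 and 2 follow from a uniform version of the counting argument in [5].

**Proposition 4.** *For all $n\ge 2k+1$ we have $m'_k(n)\ge\log\dfrac{\sqrt{n/e}}{n-2k}$.*

*Proof.* In a $k$-arc-strong tournament every out-degree takes one of $n-2k$ values. Expose a uniformly random tournament one vertex at a time. If $j$ arcs at the current vertex are still unexposed, its out-degree takes any given value with probability at most $2^{-j}\binom j{\lfloor j/2\rfloor}\le(j+1)^{-1/2}$. So the proportion of $k$-arc-strong tournaments is at most
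$$\frac{(n-2k)^n}{\sqrt{n!}}\le\Big((n-2k)\sqrt{e/n}\Big)^n .$$
At most $2^{tn}$ tournaments are within $t$ inversions of a given one. For $t=m'_k(n)$ this gives $2^t(n-2k)\sqrt{e/n}\ge1$. ∎

So there is a transition at $n-2k\approx\sqrt k$. For fixed $\varepsilon>0$ we have $m_k(n)=\Theta(\log k)$ when $n-2k\le k^{1/2-\varepsilon}$, while $m_k(n)\le2$ when $n-2k\ge C\sqrt k$.

Section 3 shows that a small deficit in connectivity can be repaired by controlling the arcs at a few vertices. Section 4 deduces Theorem 3. Sections 5 and 6 prove Theorems 1 and 2 using discrepancy theory.

## 2. Preliminaries

All tournaments have at least two vertices. We identify a tournament $T$ on an $n$-set $V$ with the skew-symmetric matrix $S$ in which $S_{uv}=1$ if $u\to v$. The *imbalance* of a vertex is $b_v=\sum_wS_{vw}$. Note that $\sum_vb_v=0$, and put $\operatorname{imb}(T)=\max_v|b_v|$. A *semidegree* is an in-degree or an out-degree. The largest and smallest semidegrees are $(n-1\pm\operatorname{imb}(T))/2$.

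Write $X\Rightarrow Y$ if $x\to y$ for all $x\in X$ and $y\in Y$. If $X$ and $Y$ are also nonempty, we call $(X,Y)$ a *one-way pair* (cf. [6]). Its *remainder* is $V\setminus(X\cup Y)$. Let $\kappa(T)$ be the least size of a remainder. Then $T$ is $k$-strong if and only if $\kappa(T)\ge k$. The *defect* of $T$ is
$$\operatorname{def}(T)=n-1-2\kappa(T)=2\max_{(X,Y)}\big(|X|+|Y|\big)-n-1,$$
where the maximum is over one-way pairs. Since $\kappa(T)$ is at most the smallest semidegree, $\operatorname{def}(T)\ge\operatorname{imb}(T)$.

We use three elementary facts.

**(F1)** At most $2d+1$ vertices have in-degree at most $d$, and likewise for out-degree. This follows by averaging in the subtournament they induce.

**(F2)** In Theorems 1 and 3 we may assume $n\le4k$. Indeed, if $n>4k$, then by (F1) some vertex $v$ has both semidegrees at least $k$. Making $T-v$ $k$-strong then makes $T$ $k$-strong. By enlarging $C$, we may also assume that $k$ is large.

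**(F3)** For $\phi,\psi\in\mathbb F_2^V$, inverting the supports of $\phi$, $\psi$ and $\phi+\psi$ multiplies each $S_{uv}$ by $(-1)^{\phi_u\psi_v+\psi_u\phi_v}$. (The description of inversions over $\mathbb F_2$ goes back to [4].) In particular, three inversions can reverse all arcs between two disjoint sets. Three inversions can also *switch* a subtournament $T[W]$ by signs $x\in\{\pm1\}^W$, that is, replace $S_{uv}$ by $x_ux_vS_{uv}$ for all $u,v\in W$.

We use the Chernoff and Hoeffding inequalities and the following published results. Unmarked norms are Euclidean.

**(T1)** (Lovász, Spencer and Vesztergombi [9].) Let $A$ be a real matrix with $N$ columns. Suppose every set of its columns has a $\pm1$-signed sum of $\ell_\infty$-norm at most $1$. Then for every $z\in[-1,1]^N$ there is $x\in\{\pm1\}^N$ with $\|A(x-z)\|_\infty\le2$.

**(T2)** (Spencer [11].) There is a constant $K$ such that every $A\in[-1,1]^{M\times N}$ has some $x\in\{\pm1\}^N$ with $\|Ax\|_\infty\le K\sqrt M$. (The case $N>M$ follows from the case $N\le M$ by using (T1) to round a vertex of $\{z\in[-1,1]^N:Az=0\}$.) In particular, every $M$-vertex tournament can be switched to have imbalance at most $K\sqrt M$.

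**(T3)** (Lovett and Meka [10], with their error parameter tending to $0$.) Let $f_1,\dots,f_M\in\mathbb R^r$ and $z\in[-1,1]^r$. Let $\lambda_i\ge0$ satisfy $\sum_ie^{-\lambda_i^2/16}\le r/16$. Then some $z'\in[-1,1]^r$ has at least $r/2$ coordinates in $\{\pm1\}$ and satisfies $|\langle z'-z,f_i\rangle|\le\lambda_i\|f_i\|$ for all $i$.

**(T4)** Let $(\xi_u)$ be finitely many independent bounded random vectors in $\mathbb R^d$, and put
$$\operatorname{dev}(\xi)=\sup_{\|\lambda\|=1}\Big|\sum_u\big(|\langle\xi_u,\lambda\rangle|-\mathbb E|\langle\xi_u,\lambda\rangle|\big)\Big| .$$
Then $\mathbb E\operatorname{dev}(\xi)^2\le16\sum_u\mathbb E\|\xi_u\|^2$. This follows from symmetrization and the contraction principle [8, Lemma 6.3 and Theorem 4.12], each of which costs a factor $2$ in the $L^2$-norm.

## 3. Repairing a small defect

**Lemma 5.** *Let $n=2k+1+s$ with $s\ge0$, and let $\ell$ be an integer with $\log n\le\ell\le k/200$. Every tournament $H$ on $n-200\ell$ vertices with $\operatorname{def}(H)\le s+\ell$ is a subtournament of a $k$-strong tournament on $n$ vertices.*

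*Proof.* Put $h=99\ell$ and $k_i=k-h+i$. We build tournaments $H\subset T_0\subset\dots\subset T_h$, where $T_i$ has $2k_i+1+s$ vertices and all semidegrees at least $k_i$.

*Repairing the degrees.* Let $b$ be the imbalance vector of $H$, so $\|b\|_\infty\le s+\ell$. Add $2\ell$ new vertices and extend $S$ fractionally. Put $S_{uz}=-S_{zu}=-b_u/(s+2\ell)$ for old $u$ and new $z$, and put $0$ between new vertices. Each old row now has sum $b_us/(s+2\ell)\in[-s,s]$, and each new row has sum $0$.

Hence the numbers $f_{uv}=(1+S_{uv})/2$, for $u\neq v$, satisfy
$$f_{uv}\ge0,\qquad f_{uv}+f_{vu}=1,\qquad k_0\le\sum_{v\ne u}f_{uv}\le k_0+s .$$
Keep the values on $H$ fixed. The constraint matrix is the incidence matrix of a bipartite graph (pairs against vertices), so there is an integral solution. This defines $T_0$.

We claim that
$$\kappa(T_0)\ge k_0-2\ell. \tag{1}$$
Let $(X,Y)$ be a one-way pair with remainder $Z$. If $X$ and $Y$ both meet $H$, then $|Z|\ge\kappa(H)\ge k_0-3\ell/2$. If $X$ misses $H$, then $|X|\le2\ell$, and $X\cup Z$ contains the at least $k_0$ in-neighbours of any vertex of $X$. The case where $Y$ misses $H$ is symmetric.

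*Adding opposite pairs.* Given $T_{i-1}$, with $N$ vertices, choose a uniformly random set $P_i$ of $\lceil N/2\rceil$ of its vertices. Let $Q_i$ be the complement. Form $T_i$ by adding two vertices $z_i,z_i'$ with
$$P_i\Rightarrow z_i\Rightarrow Q_i\Rightarrow z_i'\Rightarrow P_i,\qquad z_i\to z_i' .$$
All semidegrees of $T_i$ are at least $k_i$.

Fix distinct vertices $x,x',y,y'$ of $T_0$. Say that step $i$ *separates* them if $P_i$ contains exactly one of $x,x'$ and exactly one of $y,y'$. This has probability
$$\frac{4|P_i|(|P_i|-1)|Q_i|(|Q_i|-1)}{N(N-1)(N-2)(N-3)}\ge\frac14,$$
independently for different $i$. So the probability that at most $h/8$ steps separate them is at most $e^{-h/32}<n^{-4}$. Fix an outcome in which every quadruple is separated by at least $2\ell$ steps.

*Connectivity.* Suppose that $i\ge1$ and that $T_i$ has a one-way pair $(X,Y)$ whose remainder $Z$ has size less than $k_i$. Every vertex of $X$ then has an in-neighbour in $X$, so $|X|\ge3$. Similarly $|Y|\ge3$. Thus both sets meet $T_{i-1}$.

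The vertices $z_i,z_i'$ have no common out-neighbour and no common in-neighbour in $T_i$. So they are not both in $X$ and not both in $Y$. Suppose one is in $X$ and the other in $Y$. Every other vertex of $X$ dominates the latter, and is therefore dominated by the former. The former then has no in-neighbour in $X$, which is impossible. Hence $Z$ contains $z_i$ or $z_i'$, and the pair restricts to a one-way pair of $T_{i-1}$ with remainder smaller than $k_{i-1}$.

Now suppose that $T_h$ has a one-way pair $(X,Y)$ with remainder $Z$ of size less than $k$. By downward induction, $Z$ meets all $h$ added pairs, and $(X,Y)$ restricts to a one-way pair of $T_0$ with remainder smaller than $k_0$. As above, both of its sides have at least three vertices. Choose distinct $x,x'\in X$ and $y,y'\in Y$ in $T_0$.

If step $i$ separates these vertices, then neither $z_i$ nor $z_i'$ dominates all of $Y$, and neither is dominated by all of $X$. So both lie in $Z$. Therefore $|Z\cap V(T_0)|<k-h-2\ell=k_0-2\ell$, contradicting (1). ∎

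## 4. Arc reversals

A sparse random reversal brings the defect down to roughly the imbalance.

**Lemma 6.** *For large $N$, every tournament $H$ on $N$ vertices can be turned, by at most $20N\ln N$ arc reversals, into a tournament $H'$ with $\operatorname{def}(H')\le\operatorname{imb}(H)+160\ln N$.*

*Proof.* Reverse each arc independently with probability $p=20\ln N/N$. Put $D=40\ln N$ and $\Delta=(N-1+\operatorname{imb}(H))/2$. With probability $1-o(1)$, every vertex meets at most $D$ reversed arcs.

Suppose this holds and $H'$ has a one-way pair with $|X|+|Y|>\Delta+2D$. By symmetry we treat only the case $m:=|X|\le|Y|$. Then $|Y|\ge N/4$. For $x\in X$ we have
$$|Y\setminus N_H^+(x)|\le D,\qquad |N_H^+(x)\setminus Y|\le\Delta-(|Y|-D)<m-D .$$
So $Y$ differs from $N_H^+(x)$ in fewer than $m$ vertices.

For each $m$, at most $N^{2m}$ pairs $(X,Y)$ have these properties. Each is one-way in $H'$ with probability at most $(1-p)^{mN/4}\le N^{-5m}$. Summing over $m\ge1$ gives $o(1)$. So in some outcome at most $ND/2$ arcs are reversed and every one-way pair has $|X|+|Y|\le\Delta+2D$. Then $\operatorname{def}(H')\le\operatorname{imb}(H)+4D$. ∎

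**Proof of Theorem 3.** By (F2), assume that $n=2k+1+s\le4k$ and that $k$ is large. By the theorem of Bang-Jensen and Yeo [3], at most $\binom{k+1}2$ reversals make $T$ $k$-arc-strong. After them, $\operatorname{imb}(T)\le s$.

Let $\ell=\lceil A\log n\rceil$ for a large constant $A$, and let $R$ be a uniformly random set of $200\ell$ vertices. For each $v$, the sum $\sum_{z\in R}S_{vz}$ has mean $|R|b_v/n$. By Hoeffding's inequality for sampling without replacement, it deviates from this by more than $2\sqrt{|R|\ln n}$ with probability at most $2n^{-2}$. So for some $R$,
$$\operatorname{imb}(T-R)\le s+2\sqrt{200\ell\ln n}.$$
By Lemma 6, $O(n\log n)$ reversals in $T-R$ make its defect at most
$$s+2\sqrt{200\ell\ln n}+160\ln n .$$
This is at most $s+\ell$ if $A$ is large enough. By Lemma 5, reorienting the $O(n\log n)$ arcs that meet $R$ makes the tournament $k$-strong. ∎

## 5. Logarithmically many inversions

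**Proposition 7.** *For large $n$, every tournament on $n$ vertices can be turned, by $O(\log n)$ inversions, into one of defect $O(\log n)$.*

**Proof of Theorem 1 from Proposition 7.** By (F2), assume that $n\le4k$ and that $k$ is large. Let $\ell=\lceil A\log n\rceil$ for a large constant $A$, and let $R$ be any set of $200\ell$ vertices. By Proposition 7, $O(\log n)$ inversions give $\operatorname{def}(T-R)\le\ell$. By Lemma 5, some reorientation of the arcs meeting $R$ makes the tournament $k$-strong. By (F3), this costs at most three inversions per vertex of $R$. ∎

To prove Proposition 7, we set aside layers of geometrically decreasing size and then put them back one at a time. Each layer halves the imbalance at the cost of $O(1)$ inversions. For this to work, *every* vertex outside a layer and the smaller layers must be able to change its imbalance by the right amount through that layer. We first arrange this for all layers at once.

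### 5.1 Layers

For $m=4^i$ with $i\ge3$, let
$$\mathcal N_m=\Big\{r\in\{\pm1\}^m:\ \sqrt m\le\textstyle\sum_wr_w\le2\sqrt m\Big\}.$$
These sets are nonempty. By the central limit theorem, there is a constant $\gamma\in(0,1)$ with $|\mathcal N_m|\ge\gamma2^m$ for all such $m$.

Let $r$ be uniform in $\mathcal N_m$. Its coordinates are exchangeable, and $m\le(\sum_wr_w)^2\le4m$. Hence, for $v\ne w$,
$$0\le\mathbb E\,r_vr_w\le\frac3{m-1}\le\frac1{21}. \tag{2}$$
It follows that every unit vector $\lambda$ satisfies
$$\tfrac{20}{21}\le\mathbb E\langle r,\lambda\rangle^2\le4,\qquad\mathbb E\langle r,\lambda\rangle^4\le3/\gamma. \tag{3}$$
The last bound comes from comparison with a uniform sign vector.

Put
$$\varepsilon=\gamma/20000,\qquad\alpha=\sqrt\gamma/15,\qquad\eta=\alpha/70 .$$
Let $c$ be an integer constant that is large in terms of $\gamma$ and $K$, and let $n$ be large in terms of $c$. Let $I$ be the largest integer with $c4^I\le\varepsilon n$.

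Partition $V$ arbitrarily into *layers* $W_3,\dots,W_{I+1}$ such that, for $i\le I$, the layer $W_i$ is a union of $c$ disjoint *groups* of size $4^i$. Write $B=W_{I+1}$, so that $n-|B|\le\frac43\varepsilon n$. Put $U_i=\bigcup_{j>i}W_j$.

**Lemma 8.** *After $O(\log n)$ inversions, the following can be made to hold.*

**(a)** *For every group $G\subseteq W_i$ and every $u\in U_i$, one of the two vectors $\pm(S_{uw})_{w\in G}$ lies in $\mathcal N_{4^i}$. Call it $r_{uG}$.*

**(b)** *If $3\le i\le I$ and $g\in\mathbb R^{U_i}$ has coordinate sum zero, then*
$$\sum_{G\subseteq W_i}\Big\|\sum_{u\in U_i}g_ur_{uG}\Big\|^2\le(35n\|g\|_\infty)^2,$$
*where $G$ ranges over groups.*

**(c)** *For every group $G$, every $\zeta\in\mathbb R^G$ can be written as $\sum_{u\in B}\tau_ur_{uG}$ with $\|\tau\|_\infty\le\|\zeta\|/(\alpha n)$.*

**(d)** *If distinct vertices $v,v'$ lie in the same group, or both lie in $B$, then $|\sum_{u\in B}S_{vu}S_{v'u}|\le n/10$.*

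*Proof.* Let $L_j=W_3\cup\dots\cup W_{j-1}$. Call a vector in $\{\pm1\}^{L_j}$ *good* if its restriction to each group $G\subseteq L_j$ lies in $\pm\mathcal N_{|G|}$. Its *normalization* is obtained by negating it on those groups where its sum is negative.

The proportion of good vectors is at least $\rho:=\gamma^{cI}=n^{-O(1)}$. Let $\nu_j$ be the law of the normalization of a uniform good vector. This is the product of the uniform laws on the sets $\mathcal N_{|G|}$.

Let $t=\lceil\log(\rho^{-2}n^{18})\rceil=O(\log n)$. We will give each vertex $u$ two vectors $p_u,q_u\in\mathbb F_2^t$ and a sign $y_u$. We then replace $S_{uw}$ by
$$S_{uw}\,y_uy_w\,(-1)^{p_u\cdot q_w+q_u\cdot p_w}.$$
By (F3), this costs at most $3t+3$ inversions.

Treat the layers in the order $j=3,\dots,I+1$. On layer $W_j$, do three things in turn:

1. Draw the $q_u$ independently and uniformly.
2. Choose the $p_u$ from the data so far, by a deterministic rule specified below.
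3. Draw the $y_u$ independently and uniformly.

For $u\in W_j$ with $j\ge4$, and $p\in\mathbb F_2^t$, put
$$R_u(p)=\big(S_{uw}\,y_w\,(-1)^{p\cdot q_w+q_u\cdot p_w}\big)_{w\in L_j}.$$
The new row of $u$ on $L_j$ will be $y_uR_u(p_u)$. Let $A_u$ be the set of $p$ for which $R_u(p)$ is good.

Call $u$ *typical* if $A_u\ne\emptyset$ and, for $p$ uniform in $A_u$, every mixed moment of degree at most four of the normalization of $R_u(p)$ is within $4n^{-6}$ of its value under $\nu_j$. Whether $u$ is typical is known before $p_u$ is chosen.

**Step 1: whatever the rule, with probability at least $1-1/n$ all vertices outside $W_3$ are typical.**

Fix $u\in W_j$ and condition on $q_u$, which is independent of the data on $L_j$. For $p\ne p'$, the vectors $R_u(p)$ and $R_u(p')$ are independent and uniform. To see this, expose the layers of $L_j$ in order. On the current layer, the coordinatewise product of the two vectors is $((-1)^{(p+p')\cdot q_w})_w$, which is uniform. Once the $q_w$ and $p_w$ of that layer are fixed, the signs $y_w$ make $R_u(p)$ uniform on it.

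Let $\varphi:\{\pm1\}^{L_j}\to[-1,1]$ be any fixed function. By pairwise independence and Chebyshev's inequality,
$$\Pr\Big(\Big|2^{-t}\sum_p\varphi(R_u(p))-\mathbb E\varphi\Big|>\rho n^{-6}\Big)\le2^{-t}\rho^{-2}n^{12}\le n^{-6}.$$
Apply this to each function that is $0$ on vectors that are not good, and equals a fixed product of at most four coordinates of the normalization on good vectors. The empty product is included. There are at most $n^4$ such functions and $n$ vertices, so all these estimates hold with probability at least $1-1/n$. Dividing by the estimate for the empty product, whose mean is at least $\rho$, shows that every $u$ is typical.

**Step 2: the rule.**

On $W_3$, and on any layer containing a vertex that is not typical, put $p_u=0$. Now suppose all vertices of $W_j$ are typical. Given $p_u\in A_u$, let $r_u$ be the normalization of $R_u(p_u)$. Write $r_u^i$ and $r_{uG}$ for its restrictions to $W_i$ and to a group $G$. Let $\mu_i$ be the mean of one coordinate of a uniform element of $\mathcal N_{4^i}$.

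We claim that the $p_u\in A_u$ can be chosen so that
$$\sum_{u\in W_j}|\langle r_u^i-\mu_i\mathbf 1,\lambda\rangle|\le35|W_j|\quad\text{for all }3\le i<j\text{ and unit }\lambda\in\mathbb R^{W_i}. \tag{4}$$
When $W_j=B$, we also require, for every group $G$, that
$$\sum_{u\in B}|\langle r_{uG},\lambda\rangle|\ge\alpha n\quad\text{for all unit }\lambda\in\mathbb R^G, \tag{5}$$
$$\Big|\sum_{u\in B}r_{uG}(v)\,r_{uG}(v')\Big|\le n/10\quad\text{for all distinct }v,v'\in G. \tag{6}$$
The rule is to take the lexicographically first such choice.

To prove the claim, choose the $p_u\in A_u$ independently and uniformly. A unit vector has $\ell_1$-norm at most $\sqrt n$. So, by typicality, the moments used below differ by $o(1)$ from their values under $\nu_j$.

Under $\nu_j$ the groups are independent, so by (3) the covariance matrix has norm at most $4$. Hence each summand in (4) has expectation at most $3$. Also $\|r_u^i-\mu_i\mathbf1\|^2\le4|W_i|$. By (T4),
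$$\sum_{i<j}\mathbb E\operatorname{dev}\big((r_u^i-\mu_i\mathbf1)_{u\in W_j}\big)\le8\sqrt{|W_j|}\sum_{i<j}\sqrt{|W_i|}\le8|W_j| .$$
By Markov's inequality, with probability at least $3/4$ all these deviations are at most $32|W_j|$. In that case (4) holds.

Now let $W_j=B$, and put $\chi=\langle r_{uG},\lambda\rangle$ for a unit vector $\lambda$. By (3), $\mathbb E\chi^2\ge1/2$ and $\mathbb E\chi^4\le4/\gamma$. Hölder's inequality gives
$$\mathbb E|\chi|\ge(\mathbb E\chi^2)^{3/2}(\mathbb E\chi^4)^{-1/2}\ge\sqrt\gamma/6 .$$
By (T4), the probability that $\operatorname{dev}((r_{uG})_{u\in B})>\sqrt\gamma|B|/12$ for some group $G$ is at most
$$\sum_G\frac{16|B||G|}{\gamma|B|^2/144}=\frac{2304\,(n-|B|)}{\gamma|B|}\le\frac14 .$$
Outside this event (5) holds, since $\sqrt\gamma|B|/12\ge\alpha n$. Finally, (6) holds with probability $1-o(1)$ by (2) and Hoeffding's inequality. This proves the claim.

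**Step 3: conclusion.**

Fix an outcome in which all vertices outside $W_3$ are typical. Then (a) holds.

If $\sum_ug_u=0$, then $\sum_ug_ur_u^i=\sum_ug_u(r_u^i-\mu_i\mathbf1)$. Summing (4) over $j>i$ bounds the inner product of this vector with any unit vector by $35n\|g\|_\infty$. This is (b).

The left side of (5) is the support function of the convex set $\{\sum_{u\in B}\tau_ur_{uG}:\|\tau\|_\infty\le1\}$. So that set contains the Euclidean ball of radius $\alpha n$ about the origin. This is (c).

Property (d) for groups is (6). To obtain it for $B$, invert $\lceil3\log n\rceil$ further independent uniform subsets of $B$. This changes only arcs inside $B$. Two given vertices $v,v'\in B$ lie in exactly the same subsets with probability at most $n^{-3}$. Conditioned on any two distinct membership patterns, the products $S_{vu}S_{v'u}$ for $u\in B\setminus\{v,v'\}$ are independent uniform signs. Hoeffding's inequality and a union bound finish the proof. ∎

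### 5.2 Proof of Proposition 7

Start from the tournament given by Lemma 8, and put $D_i=\eta c2^i$. For $i=I,I-1,\dots,2$ in turn we achieve
$$\operatorname{imb}(T[U_i])\le D_i, \tag{7}$$
having changed only arcs inside $U_i$.

For $i=I$ we have $U_I=B$ and $D_I\ge\frac12\eta\sqrt{\varepsilon cn}\ge K\sqrt n$, since $c$ is large. By (T2), it suffices to switch $T[B]$.

Suppose (7) holds for some $i\ge3$. Let $b$ be the imbalance vector of $T[U_i]$. Put $m=4^i$, so that $D_i=\eta c\sqrt m$. Below, $u$ ranges over $U_i$ and $G$ over the $c$ groups of $W_i$. Let $a_{uG}\in[\sqrt m,2\sqrt m]$ be the coordinate sum of $r_{uG}$.

*A fractional solution.* Put $g_u=-2b_u/(3c\sqrt m)$. Then $\sum_ug_u=0$ and $\|g\|_\infty\le\eta$. By (b) and (c), there are vectors $\tau^G$ supported on $B$ such that
$$\sum_u(g_u+\tau_u^G)\,r_{uG}=0\quad\text{for each }G,\qquad\sum_G\|\tau^G\|_\infty^2\le(35\eta/\alpha)^2=\tfrac14 .$$
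Put $z_{uG}=g_u+\tau_u^G\in[-1,1]$.

Since $c\sqrt m\le\sum_Ga_{uG}\le2c\sqrt m$, we have $|b_u+g_u\sum_Ga_{uG}|\le|b_u|/3$. By Cauchy–Schwarz, $\sum_G\|\tau^G\|_\infty\le\sqrt c/2$. Therefore
$$\Big|b_u+\sum_Ga_{uG}z_{uG}\Big|\le\frac{D_i}3+\sqrt{cm},\qquad\sum_uz_{uG}r_{uG}=0. \tag{8}$$

*Rounding.* Form a matrix whose rows are indexed by $U_i\cup W_i$ and whose columns are indexed by the pairs $(u,G)$. Column $(u,G)$ has entry $a_{uG}/(2\sqrt m)$ in row $u$, entry $r_{uG}(w)/(K\sqrt{cm})$ in each row $w\in G$, and zeros elsewhere.

We check the hypothesis of (T1). Take any set of columns. For each $u$, sort its columns in this set by decreasing $a_{uG}$ and pair consecutive ones, possibly leaving the last unpaired. Replace each pair by its difference. However the resulting vectors are signed, their sum has absolute value at most $1$ in row $u$, by telescoping. Distinct groups are disjoint, so in the $cm$ rows indexed by $W_i$ all entries still have absolute value at most $1/(K\sqrt{cm})$. By (T2), some signing has sum at most $1$ in absolute value in these rows too.

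So (T1) and (8) give signs $x_{uG}$ with
$$\Big|b_u+\sum_Ga_{uG}x_{uG}\Big|\le\frac{D_i}3+\sqrt{cm}+4\sqrt m,\qquad\Big\|\sum_ux_{uG}r_{uG}\Big\|_\infty\le2K\sqrt{cm}.$$

*The inversions.* The row of $u$ on $G$ is still $\pm r_{uG}$. For each $G$, reverse the arcs between $G$ and a suitable subset of $U_i$, so that this row becomes $x_{uG}r_{uG}$ for every $u$. Also switch $T[W_i]$ so that its imbalance is at most $K\sqrt{cm}$. By (F3), this takes at most $3c+3$ inversions. Now
$$\operatorname{imb}(T[U_{i-1}])\le\max\Big\{\frac{D_i}3+\sqrt{cm}+4\sqrt m,\ \ 3K\sqrt{cm}\Big\}\le\frac{D_i}2=D_{i-1},$$
since $c$ is large. This completes the induction.

As $U_2=V$, we have reached imbalance at most $D_2=O(1)$ with $O(\log n)$ inversions in total.

*The defect.* None of these operations changes the absolute values of the sums in (d). Let $(X,Y)$ be a one-way pair of the final tournament with $|X|+|Y|\ge n/2$. By symmetry assume $|X|\le|Y|$, so that $|Y\cap B|\ge n/5$. Let $X'$ be the intersection of $X$ with a group or with $B$. By (d),
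$$|X'|^2\,\frac n5\le\sum_{u\in B}\Big(\sum_{v\in X'}S_{vu}\Big)^2\le|X'|\,n+|X'|^2\,\frac n{10}.$$
So $|X'|\le10$, and hence $|X|\le10cI=O(\log n)$. The set $Y$ lies in an out-neighbourhood, so $|Y|\le n/2+O(1)$. Thus the defect is $O(\log n)$. ∎

## 6. Two inversions

For $x\in\{\pm1\}^V$, let $T^x$ be the switched tournament, with matrix $S^x_{uv}=x_ux_vS_{uv}$.

**Proposition 9.** *Every tournament $T$ on $n$ vertices has a switching with $\kappa(T^x)\ge n/2-O(\sqrt n)$.*

Inverting $\{v:x_v=1\}$ and its complement produces $T^x$ with all arcs reversed, which has the same connectivity as $T^x$. So Theorem 2 follows from Propositions 9 and 4.

Spencer's theorem directly controls the degrees of $T^x$. Connectivity, however, involves exponentially many one-way pairs. We control them through a small family of nested sets that does not depend on $x$, in the spirit of the container method of Kleitman and Winston [7]. Put $\theta=15/16$.

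**Lemma 10.** *For $h\ge1$, let $\mathcal F_h\subseteq\{0,\pm1\}^n$ consist of at most $ne^{6h^2}$ vectors, each with at most $11\theta^hn$ nonzero entries. Then some $x\in\{\pm1\}^n$ satisfies $|\langle f,x\rangle|=O(h\theta^{h/4}\sqrt n)$ for all $h$ and all $f\in\mathcal F_h$. The implied constant is absolute.*

*Proof.* Start at $0$ and repeatedly apply (T3) to the coordinates not yet in $\{\pm1\}$. If $r=2^{-g}n$ coordinates remain, where $g\ge0$ is real, use $\lambda=16(h+g)$ for the vectors of $\mathcal F_h$. This is allowed, because
$$\sum_{h\ge1}ne^{6h^2-16(h+g)^2}\le ne^{-g}\sum_{h\ge1}e^{-10h^2}\le r/16 .$$
In this round, the inner product with $f\in\mathcal F_h$ changes by at most
$$16(h+g)\sqrt{\min\{2^{-g}n,\,11\theta^hn\}}\le32(h+g)\,2^{-g/4}\theta^{h/4}\sqrt n .$$
Each round increases $g$ by at least $1$. Summing over the rounds gives the claim. ∎

**Proof of Proposition 9.**

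**Step 1: two facts about a fixed vertex $u$.**

For an integer $j$ with $1\le j\le\log n$, let $B_j(u)$ be the set of vertices $w\ne u$ with the following property: for some sign $\sigma$, at most $r:=2^{1-j}n$ vertices $z\notin\{u,w\}$ have $S_{wz}\ne\sigma S_{uz}$. Then
$$|B_j(u)|\le10\cdot2^{-j}n. \tag{9}$$
Indeed, $B_j(u)$ is unchanged by switching, so we may assume that $\sigma=1$ works for all its members. The subtournament on $B_j(u)\cap N^+(u)$ then has all in-degrees at most $r$. The one on $B_j(u)\cap N^-(u)$ has all out-degrees at most $r$. By (F1), $|B_j(u)|\le4r+2$, which gives (9).

For $P\subseteq V\setminus\{u\}$, a vertex $v\ne u$ and a sign $\sigma$, put
$$P(v,\sigma)=\{w\in P:S_{vw}=\sigma S_{uw}\}.$$
Call $v\in P$ a *splitter* of $P$ if both $P(v,1)$ and $P(v,-1)$ have size at most $\theta|P|$.

At least three quarters of the vertices of $P$ are splitters. To see this, switch so that $u\Rightarrow P$. The two sets are then the out-neighbourhood and the in-neighbourhood of $v$ in $T[P]$. A vertex that is not a splitter has a semidegree less than $|P|/16-1$ in $T[P]$. By (F1), there are at most $|P|/4$ such vertices.

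**Step 2: a forest of sets.**

A *random tree of type $j$* is built as follows; its nodes are vertex sets.

- Choose a uniformly random ordered pair $(u,v_1)$ of distinct vertices. All the notation of Step 1 refers to this $u$.
- The root, at depth $0$, is $P_0=B_j(u)$. Its children are the two sets $P_0(v_1,\pm1)$.
- At a nonempty node $P$ of depth $i\ge1$, sample $4i$ vertices of $P$ independently and uniformly. For each sampled splitter $v$, give $P$ the two children $P(v,\pm1)$.

The tree is finite and has at most $8^ii!$ nodes at depth $i$. By (9), each of them has size at most $11\theta^{i+j}n$. Take $2^{j+5}n$ independent trees of each type $j$.

*Claim.* With positive probability the forest has the following property. Let $x\in\{\pm1\}^V$, and let $X,Y$ be disjoint sets with $1\le|X|\le|Y|$ and $|Y|\ge n/4$. Define $j$ by $2^{-j-1}n<|X|\le2^{-j}n$. Then some tree of type $j$ has $u\in X$ and $v_1\in Y$, and contains a path $P_0,\dots,P_d$ from the root, with $d\ge1$, such that
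$$P_i=\{w\in P_{i-1}:S^x_{v_iw}=S^x_{uw}\}\quad(1\le i\le d) \tag{10}$$
for some $v_2,\dots,v_d\in X\cup Y$, and
$$|P_d\cap(X\cup Y)|\le|P_d|/2. \tag{11}$$

To prove the claim, fix $(x,X,Y)$ and one tree of type $j$. With probability at least $2^{-j-3}$ we have $u\in X$ and $v_1\in Y$. Note that (10) says exactly that $P_i=P_{i-1}(v_i,x_ux_{v_i})$.

Move from the root to $P_1$, and continue downwards until (11) holds. At a node of depth $i\ge1$ where (11) fails, at least a quarter of its vertices are splitters lying in $X\cup Y$. We can continue unless the sample misses all of these, which has probability at most $(3/4)^{4i}<3^{-i}$. Since $\sum_{i\ge1}3^{-i}=1/2$, the tree succeeds with probability at least $2^{-j-4}$.

So all trees of type $j$ fail with probability at most $e^{-2n}$. There are at most $6^n<e^{2n}$ triples $(x,X,Y)$, and the claim follows. Fix a forest with this property.

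**Step 3: the signs.**

For each node $P$ of depth $i$ in a tree of type $j$ with first vertex $u$, put the vector $(S_{uw}\mathbf 1_{w\in P})_{w\in V}$ into $\mathcal F_{i+j}$. Also put the $n$ rows of $S$ into $\mathcal F_1$. Then
$$|\mathcal F_h|\le n(1+32h\,8^hh!)\le ne^{6h^2}.$$
Let $x$ be given by Lemma 10, and write $\Sigma_u(P)=\sum_{w\in P}S^x_{uw}$. Since $\sum_hh\theta^{h/4}<\infty$, every vertex $u$ and every path $P_0,\dots,P_d$ from the root of a tree with first vertex $u$ satisfy
$$|\Sigma_u(V)|=O(\sqrt n),\qquad\sum_{i=0}^d|\Sigma_u(P_i)|=O(\sqrt n). \tag{12}$$
In particular, the largest semidegree $\Delta$ of $T^x$ is at most $n/2+O(\sqrt n)$.

**Step 4: bounding a one-way pair.**

Let $(X,Y)$ be a one-way pair of $T^x$. We must show that $|X|+|Y|\le n/2+O(\sqrt n)$, so assume $|X|+|Y|\ge\max\{\Delta,n/2\}$. Replacing $S$ by $-S$ changes neither the forest nor (12). So we may also assume $|X|\le|Y|$. Take the tree and path given by the claim.

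In $T^x$, every vertex of $X$ dominates $Y$ and at most $\Delta-|Y|\le|X|$ other vertices. So the out-neighbourhoods of two vertices of $X$ differ in at most $2|X|\le2^{1-j}n$ vertices. Hence $X\setminus\{u\}\subseteq B_j(u)=P_0$.

Put $Q_0=V\setminus(P_0\cup\{u\})$ and $Q_i=P_{i-1}\setminus P_i$ for $1\le i\le d$. We check that, for each $i$, the sign $S^x_{uw}$ is constant over $w\in Q_i\cap(X\cup Y)$.

- If $i=0$, then $Q_0$ misses $X$. So $w\in Y$ and $S^x_{uw}=1$.
- Suppose $v_i\in Y$. If $w\in Y$, then $S^x_{uw}=1$. If $w\in X$, then $S^x_{v_iw}=-1$ and $w\notin P_i$, so again $S^x_{uw}=1$ by (10).
- Suppose $v_i\in X$, so that $i\ge2$. Both $u$ and $v_i$ dominate $Y$, so $Q_i$ misses $Y$ by (10). If $w\in X$, then $w\in P_1$ gives $S^x_{uw}=S^x_{v_1w}=-1$.

It follows that $|Q_i\cap(X\cup Y)|\le\frac12(|Q_i|+|\Sigma_u(Q_i)|)$ for each $i$. The sets $\{u\},Q_0,\dots,Q_d,P_d$ partition $V$. By (11) and (12),
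$$|X|+|Y|\le\frac{n+1}2+\frac12\sum_{i=0}^d|\Sigma_u(Q_i)|\le\frac{n+1}2+\frac12|\Sigma_u(V)|+\sum_{i=0}^d|\Sigma_u(P_i)|=\frac n2+O(\sqrt n).$$
This proves Proposition 9, and with it Theorem 2. ∎

## 7. Remaining questions

The error term in Theorem 3 should be removable; this is Bang-Jensen's conjecture. We have not determined the leading constant of $M_k$, and it is natural to ask whether it is $\frac12$. More strongly, is Proposition 4 sharp up to an additive constant whenever $n-2k\le\sqrt k$? Our results do not give the order of $m_k(n)$ in the narrow range $k^{1/2-o(1)}\le n-2k\le C\sqrt k$. The asymptotics of $N_k(1)$ also remain open.
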